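\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\AW}{\mathrm{AW}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\GH}{\mathrm{GH}}
\newcommand{\scan}{\mathfrak{s}}
\newcommand{\ol}{\overline}
\newcommand{\pu}{\mathsf{u}}
\newcommand{\pw}{\mathsf{w}}

\begin{document}

\title{String topology via bimodules and local reconnection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Rivera and Takeda that a local homotopy pairing on the chains of a triangulated manifold computes the Chas--Sullivan product and the Goresky--Hingston coproduct on the coHochschild complex. Both operations come from one map of modules over the cobar construction, which reconnects two marked paths. The comparison with geometry therefore only has to be made on pairs of simplices. The argument works over any commutative ring and for every triangulation, with no fineness hypothesis.
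\end{abstract}

\maketitle

\section{Introduction}

In this article, we reprove the theorem of Rivera and Takeda \cite{RT} that identifies the Chas--Sullivan product \cite{CS} and the Goresky--Hingston coproduct \cite{GH} of a triangulated manifold with explicit operations on a coHochschild complex. As in their work, the coefficient ring and the fundamental group are arbitrary. In addition, the triangulation no longer has to be fine.

The coHochschild complex $\Lambda$ of a simplicial complex $K$ is spanned by closed necklaces of simplices with one marked bead. It maps to the chains on the free loop space by a quasi-isomorphism $q\colon\Lambda\to S_*(LK)$. The two operations are built from a \emph{homotopy pairing} $\alpha$, which intersects two beads and reconnects the strands passing through them. In \cite{RT} they are compared with the geometric operations by two inductions over all necklaces. These require contractible cells of piecewise linear loops and, for the coproduct, a decomposition of each necklace according to its returns to the marked bead. We keep their idea of comparing local constructions by acyclicity, but apply it before the loops are closed up. Two observations make this possible:
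\begin{enumerate}
\item reconnection, whether algebraic or geometric, is a map of modules over the cobar construction, and its source is free on pairs of simplices;
\item the algebraic and the geometric ways of moving a second mark around a loop satisfy the same equation.
\end{enumerate}

By (1), a homotopy between the two reconnections only has to be chosen on pairs of intersecting simplices $\sigma,\tau$. There is no obstruction, since $\sigma\cup\tau$ is always contractible. Linearity then takes care of all the other beads. The four loose ends can be joined in two ways. One gives the comparison of products, and the other compares the maps that cut a loop with two marks.

The equation in (2) says that moving the second mark is a homotopy from a doubled mark to the same doubled mark with its two copies exchanged. The difference of two solutions is a chain map. Sliding the second mark back to the first deforms it into chains from which only constant loops are cut off. This gives the comparison of coproducts.

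Our first statement supplies the input of the construction. Write $D\subset K\times K$ for the diagonal.

\begin{theorem}\label{thm:lift}
Let $K$ be any coherently ordered simplicial complex. Every local pairing $\theta$ of degree $-n$ on $K$ lifts to a local homotopy pairing $\alpha$, whose cohomology class depends only on the class of $\theta$ in $H^n(K\times K,K\times K-D)$. If $K$ is a closed oriented homology $n$-manifold, then $[\alpha]$ depends only on $[\theta]\in H^n(K\times K)$, and the intersection pairing has such a lift.
\end{theorem}

This corresponds to \cite[Theorem 1.1]{RT}. Uniqueness is stated there in terms of $H^n(K\times K)$ for all sufficiently fine $K$, but in that generality the relative class is needed (Remark~\ref{rem:graph}).

A homotopy pairing defines a product $\mu_\alpha$ of degree $-n$ and a coproduct $\lambda_\alpha$ of degree $1-n$ on $\Lambda$. Let $\Lambda^\loc\subset\Lambda$ be spanned by the necklaces lying in a single simplex. It is a model for the constant loops (Proposition~\ref{prop:constant}). The main result, \cite[Theorem 1.2]{RT}, holds in the following form.

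\begin{theorem}\label{thm:main}
Let $K$ be any coherently ordered simplicial complex and $\alpha$ a homotopy pairing on it.
\begin{enumerate}
\item \emph{(Proposition~\ref{prop:product})} The product $\mu_\alpha$ is a chain map.
\item \emph{(Proposition~\ref{prop:coproduct})} If $\alpha$ is local, then $[\partial,\lambda_\alpha]$ takes values in $\Lambda^\loc\otimes\Lambda+\Lambda\otimes\Lambda^\loc$, and $\lambda_\alpha$ induces a chain map $\Lambda/\Lambda^\loc\to(\Lambda/\Lambda^\loc)^{\otimes2}$.
\item \emph{(Theorems~\ref{thm:product} and~\ref{thm:coproduct})} Suppose that $K$ triangulates a closed oriented smooth manifold $M$, and that $\alpha$ is any local lift of an intersection pairing of $M$. Then, up to chain homotopy, $q$ carries $\mu_\alpha$ to the loop product of \cite{HW} and, modulo constant loops, $\lambda_\alpha$ to the loop coproduct of \cite{HW}.
\end{enumerate}
\end{theorem}

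The operations and the locality condition are due to Rivera and Takeda, who draw on the pre-Calabi--Yau formalism of \cite{KTV}. The loop space model goes back to Adams \cite{Adams} and Brown \cite{Brown}, and in this generality to \cite{RS,Riv}; we include the classical argument for it. Reconnecting two families of paths is the basis of the intersection bibracket of Massuyeau and Turaev \cite{MT}. Observation (1) is a strict, chain-level version of the fiberwise description of the loop product by Crabb \cite{Crabb}. Naef and Safronov \cite{NS} use a relative form of that description to study the coproduct $\infty$-categorically. There are also models in Morse homology with dg coefficients, due to Riegel \cite{Rie} for the product and to Clivio \cite{Cli} for the coproduct over $\mathbb R$. The paths with which we join nearby points are Milnor's \cite{Mil}. We take definitions from \cite{RT}, but none of its results.

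\subsection*{Notation and conventions}
Everything is linear over a commutative ring $R$, and $\pm$ denotes the Koszul sign. We put $[\partial,f]=\partial f-(-1)^{|f|}f\partial$, call $f$ a chain map if this vanishes, and write $f\simeq g$ if $f-g=[\partial,h]$ for some $h$. Simplices are closed, and a simplicial complex is identified with its realization. Paths are Moore paths, composed from left to right. A path of duration zero is \emph{trivial}, and $K\subset LK$ is the space of trivial loops. A map \emph{preserves supports} if, for every subcomplex $A\subset K$, it takes chains lying in $A$ to chains lying in $A$.

We write $S_*$ for normalized singular chains and $\epsilon$ for the augmentation, and use the same letter for a continuous map and the induced chain map. The shuffle product $\times$ is strictly associative, unital and graded commutative, and the Alexander--Whitney map satisfies $\AW(y\times z)=y\otimes z$ \cite[2.5.7--2.5.8]{Ker}. Moreover, $\times$ is a map of coalgebras for the Alexander--Whitney coproduct $\Delta$ \cite[(17.6)]{EM}. For a cocycle $\xi$, the chain map $\xi\cap y=(1\otimes\xi)\Delta y$ therefore satisfies
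\begin{equation}\label{eq:cap}
\mathrm{pr}_1^*\xi\cap(y\times z)=(\xi\cap y)\times z,\qquad \epsilon(\xi\cap y)=\xi(y).
\end{equation}

\section{Modeling paths and loops}

We present the coHochschild complex as the closure of a free bimodule, and prove the one acyclicity statement on which the comparison rests.

\subsection{Marked necklaces}
Let $X$ be the simplicial set of a coherently ordered simplicial complex $K$. Form $\widetilde X\simeq X$ by gluing to each edge of $K$ the nerve of the contractible groupoid on its two vertices. The nondegenerate simplices of this nerve are the sequences alternating between the two vertices. A simplex $\sigma$ of $\widetilde X$ has a first vertex $s\sigma$, a last vertex $t\sigma$, faces $\delta_i\sigma$, and a \emph{support} $\ol\sigma$, the simplex of $K$ spanned by its vertices. Let $C$ be the normalized chains of $\widetilde X$, with coproduct $\sigma^{(1)}\otimes\sigma^{(2)}=\sum_i\sigma_{\le i}\otimes\sigma_{\ge i}$.

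The \emph{cobar construction} $\Omega$ is the dg category on the vertices of $K$ that is freely generated by one arrow $\{\sigma\}\colon s\sigma\to t\sigma$ of degree $k-1$ for each nondegenerate $k$-simplex with $k\geq1$. Its differential is
\begin{equation}\label{eq:cobar}
\partial\{\sigma\}=\sum_{0<i<k}(-1)^i\big(\{\sigma_{\le i}\}\{\sigma_{\ge i}\}-\{\delta_i\sigma\}\big),
\end{equation}
where a degenerate edge stands for an identity and a degenerate higher simplex for zero. Monomials are called \emph{necklaces} and their letters \emph{beads}. The augmentation $\epsilon\colon\Omega\to R$ sends every necklace of degree zero to $1$.

Let $B$ be the $\Omega$-bimodule freely generated by \emph{marked beads} $[\sigma]\colon s\sigma\to t\sigma$ of degree $k=\dim\sigma\ge0$, with $[\sigma]=0$ for degenerate $\sigma$, and
\begin{equation}\label{eq:B}
\partial[\sigma]=\sum_{0<i<k}(-1)^i[\delta_i\sigma]+\sum_{i>0}\{\sigma_{\le i}\}[\sigma_{\ge i}]-\sum_{i<k}(-1)^i[\sigma_{\le i}]\{\sigma_{\ge i}\}.
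\end{equation}
Applying $\epsilon$ to the unmarked beads turns \eqref{eq:B} into the usual boundary of $C$. There are bimodule maps $\pi\colon B\to\Omega$ and $\Delta\colon B\to B\otimes_\Omega B$ that forget and double the mark:
\[
\pi[v]=\id_v,\qquad \pi[\sigma]=0\ \text{ if }\dim\sigma>0,\qquad \Delta[\sigma]=[\sigma^{(1)}][\sigma^{(2)}].
\]
Both are chain maps. For $\pi$ this is immediate. For $\Delta$, the alternating sum of inner faces is a coderivation, and each term $[\sigma^{(1)}]\{\sigma^{(2)}\}[\sigma^{(3)}]$ of $\partial\Delta[\sigma]$ occurs twice with opposite signs.

\begin{definition}
The \emph{coHochschild complex} and its analogue with two marks are
\[
\Lambda=B\otimes_{\Omega^e}\Omega,\qquad \Lambda^{(2)}=(B\otimes_\Omega B)\otimes_{\Omega^e}\Omega,\qquad\text{where }\Omega^e=\Omega\otimes\Omega^{\mathrm{op}}.
\]
\end{definition}

Their bases are the closed necklaces $[\sigma]w$ and $[\sigma]u[\tau]w$ with $u,w\in\Omega$; a bead to the left of $[\sigma]$ is moved to the far right with its Koszul sign. In the notation of \cite{RT}, $\Omega=\Omega\mathcal C(\widetilde X)$ and $\Lambda=\mathit{coCH}_*(\mathcal C(\widetilde X))$. We have chain maps $\Delta\colon\Lambda\to\Lambda^{(2)}$ and
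\[
T\colon\Lambda^{(2)}\to\Lambda^{(2)},\qquad T([\sigma]u[\tau]w)=\pm[\tau]w[\sigma]u.
\]
A subscript $A$, as in $\Omega_A$ or $\Lambda_A$, denotes the same construction for a subcomplex $A\subset K$.

\subsection{Local maps}
For $k=1,2$, a \emph{$k$-fold bimodule} is a dg module over $(\Omega^e)^{\otimes k}$. It consists of one complex for each choice of $2k$ vertices, called the \emph{ends}, with an action of $\Omega$ at each end. Any complex is an example, with $\Omega$ acting through $\epsilon$. Another is $B^{\otimes k}$, which is free as a graded module on the generators $[\sigma]$ or $[\sigma]\otimes[\tau]$. These have support $\ol\sigma$ or $\ol\sigma\cup\ol\tau$.

\begin{definition}
A \emph{carrier} is a $k$-fold bimodule $N$ with a morphism $\epsilon\colon N\to R$ and, for each subcomplex $A\subset K$, a dg submodule $N_A$ over $\Omega_A$, increasing with $A$. For contractible $A$ and any ends in $A$, we require $\epsilon\colon N_A\to R$ to be surjective with acyclic kernel.

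A map of graded modules $f\colon B^{\otimes k}\to N$, of any degree, is \emph{local} if for every generator $g$ with support $A$ we have $f(g)\in N_A$, and $f(g)=0$ when $A$ is disconnected.
\end{definition}

Local maps form a complex $\Loc(B^{\otimes k},N)$ under $[\partial,-]$. For example, $\Loc(B\otimes B,R)$ consists of the cochains on $C\otimes C$ that vanish on pairs with disjoint supports. The following is a form of the acyclic carrier theorem.

\begin{proposition}\label{prop:local}
For every carrier $N$, composition with $\epsilon$ is a surjective quasi-isomorphism $\Loc(B^{\otimes k},N)\to\Loc(B^{\otimes k},R)$. Thus every local cocycle lifts to a local chain map, and two local chain maps whose augmentations are cohomologous in $\Loc(B^{\otimes k},R)$ differ by a local homotopy.
\end{proposition}

\begin{proof}
If the support of a generator is connected, it is star-shaped and so contractible. Surjectivity follows from freeness. To see that the kernel is acyclic, let $f$ be a local chain map with $\epsilon f=0$. We construct a local $h$ with $\epsilon h=0$ and $[\partial,h]=f$ by induction on the degree of a generator $g$, with support $A$. The boundary $\partial g$ involves only generators of lower degree supported in $A$, with coefficients in $\Omega_A$. By induction, $f(g)+(-1)^{|h|}h(\partial g)$ is a cycle in $\ker(\epsilon\colon N_A\to R)$. If $A$ is connected, let $h(g)$ be a primitive in this kernel. Otherwise all generators in $\partial g$ also have disconnected support, so the cycle is zero and we put $h(g)=0$.
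\end{proof}

\subsection{From necklaces to loops}
Let $P^j$ be the space of tuples $(\gamma_0,\dots,\gamma_j)$ of composable paths in $K$ whose two outer endpoints are vertices. We regard such a tuple as a path with $j$ \emph{marks}, the junctions. For contractible $A$, the subspace $P^j_A(v,w)$ of paths in $A$ from $v$ to $w$ is contractible.

Concatenation and $\times$ make $S_*(P^0)$ a dg category. Choose a dg functor
\[
a\colon\Omega\to S_*(P^0)
\]
that preserves objects, augmentations and supports. One exists: send each edge to the linear path, and inductively let $a\{\sigma\}$ be a primitive of $a(\partial\{\sigma\})$ in $P^0_{\ol\sigma}(s\sigma,t\sigma)$. Through $a$, each $S_*(P^j)$ is a carrier with $k=1$, and each $S_*(P^i\times P^j)$ is a carrier with $k=2$. By Proposition~\ref{prop:local} we may choose a local chain map
\[
b\colon B\to S_*(P^1)\qquad\text{with}\qquad\epsilon b=\epsilon\pi.
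\]
Its \emph{closure} is the map
\begin{equation}\label{eq:q}
q\colon\Lambda\to S_*(LK),\qquad q([\sigma]w)=\mathrm{cl}\big(b[\sigma]\times a(w)\big),\qquad \mathrm{cl}((\beta_0,\beta_1),\pw)=\beta_1\pw\beta_0.
\end{equation}
The same formula closes any bimodule map $f\colon B\to S_*(P^1)$. It is $f\otimes_{\Omega^e}\Omega$ followed by a fixed chain map, which is well defined because $\times$ is associative and commutative. Hence closing commutes with $[\partial,-]$.

Our results hold for all choices of $a$ and $b$. The map of \cite[\S\S2--3]{RT} is the case in which $a\{\sigma\}$ and $b[\sigma]$ are the fundamental chains of a cube of paths and a freehedron of marked paths in $\sigma$, projected to $\ol\sigma$. Here we subdivide product cells by $\times$; another subdivision changes $q$ only by a support-preserving homotopy.

The next proposition is known \cite{Adams,Brown,RS,Riv}, and the proof is that of Adams and Brown. It is not needed to construct the homotopies of Theorem~\ref{thm:main}(3).

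\begin{proposition}\label{prop:model}
The maps $a\colon\Omega(v,w)\to S_*(P^0(v,w))$ and $q$ are quasi-isomorphisms.
\end{proposition}

\begin{proof}
For a non-negatively graded bimodule $N$, let $C_*(A;N)\subset B\otimes_{\Omega^e}N$ be the subcomplex in which the marked bead is supported in $A$. By \eqref{eq:cobar}, $H_0\Omega$ is the linearized edge-path groupoid, so $v\mapsto H_jN(v,v)$ is a local system. Filtering by the dimension of the marked bead gives a natural spectral sequence
\begin{equation}\label{eq:ss}
E^2_{ij}=H_i(A;H_jN)\ \Longrightarrow\ H_{i+j}\big(C_*(A;N)\big).
\end{equation}

We use two fibrations $Y\to K$, each given by the starting point. The first is $Y=LK$, with $N=S_*(P^0)$. The second is the contractible space of paths ending at a vertex $o$, with $N=S_*(P^0(-,o))$ and right action through $\epsilon$. Formula \eqref{eq:q}, with $\beta_0$ omitted in the second case, gives a chain map $C_*(A;N)\to S_*(Y|_A)$. If $A$ is a vertex, it is homotopic to the identity. If $A$ is a simplex, passing to a vertex changes the homology of neither side, by \eqref{eq:ss} and the fibration property. By Mayer--Vietoris and direct limits, the map is a quasi-isomorphism for all $A$. In view of \eqref{eq:ss}, the claim for $q$ now follows from the claim for $a$.

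Necklaces, paths and the map $a$ lift to universal covers, so we may assume that $K$ is simply connected. Let $V\subset C_*(K;\Omega(-,o))$ be the subcomplex in which the marked bead is a vertex. For $\dim\sigma>0$, the component of $\partial([\sigma]w)$ in $V$ is
\[
\epsilon(\{\sigma\})\,[t\sigma]w-[s\sigma]\{\sigma\}w.
\]
By induction on word length, these elements and $[o]$ form a basis of $V$. So $C_*(K;\Omega(-,o))$ is the cone of an injection with cokernel $R$, and it has the homology of a point. The same is true of $C_*(K;S_*(P^0(-,o)))$ by the previous paragraph. Hence $C_*(K;N)$ is acyclic when $N$ is the cone of $a\colon\Omega(-,o)\to S_*(P^0(-,o))$. A lowest nonzero $H_jN=E^2_{0j}$ would survive in \eqref{eq:ss}, so this cone is acyclic.
\end{proof}

\subsection{Constant loops}
Summing over the simplices $\sigma$ of $K$, put
\[
\Lambda^\loc=\sum_\sigma\Lambda_\sigma,\qquad S^\loc=S_*(K)+\sum_\sigma S_*(L\sigma),\qquad \ol\Lambda=\Lambda/\Lambda^\loc,\qquad \ol S=S_*(LK)/S^\loc.
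\]

\begin{proposition}\label{prop:constant}
The maps $\Lambda^\loc\xrightarrow{q}S^\loc\leftarrow S_*(K)$ and $\ol\Lambda\xrightarrow{q}\ol S\leftarrow S_*(LK,K)$ are chain homotopy equivalences.
\end{proposition}

\begin{proof}
Contract each loop lying in a simplex linearly to its base point, while shrinking its duration. This shows that evaluation at the base point, $\mathrm{ev}\colon S^\loc\to S_*(K)$, is a homotopy inverse of the inclusion. The map $\mathrm{ev}\circ q\colon\Lambda^\loc\to S_*(K)$ is a quasi-isomorphism when $K$ is a simplex, by Proposition~\ref{prop:model}. It is then one for all $K$, by Mayer--Vietoris and direct limits. The five lemma treats the quotients. All these complexes are free and bounded below, so quasi-isomorphisms between them are homotopy equivalences.
\end{proof}

\section{Local pairings and homotopy pairings}

In this section, we express homotopy pairings as module maps and deduce Theorem~\ref{thm:lift}.

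\subsection{Local pairings}\label{sec:pairings}
A \emph{local pairing} is a chain map $\theta\colon C_*(K)\otimes C_*(K)\to R$ of degree $-n$ that vanishes on pairs of disjoint simplices. Identify points $x,y\in K$ with their barycentric coordinates, and let $x\wedge y$ be their coordinatewise minimum. Local pairings are the cellular cocycles of $K\times K$ relative to the deleted product $\{x\wedge y=0\}$. It is classical that this subcomplex is a deformation retract of $K\times K-D$: subtract $t(x\wedge y)$ from both points and rescale. So local pairings, modulo coboundaries of local cochains, form the group $H^n(K\times K,K\times K-D)$.

If $K$ is a closed oriented $R$-homology $n$-manifold, Lefschetz duality identifies
\begin{equation}\label{eq:injective}
H^n(K\times K,K\times K-D)\longrightarrow H^n(K\times K)
\end{equation}
with the split injection $H_n(D)\to H_n(K\times K)$. The class dual to the diagonal is therefore represented by local pairings, which we call \emph{intersection pairings}. Any two of them differ by the coboundary of a local cochain.

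\subsection{Homotopy pairings}
Reconnecting two strands $v\to v'$ and $w\to w'$ produces strands $v\to w'$ and $w\to v'$. Accordingly, whenever a map out of $B\otimes B$ has a target made of two strands, such as $\Omega\otimes\Omega$, $B\otimes B$ or $S_*(P^i\times P^j)$, we give that target the \emph{crossed} module structure, in which the two right actions are exchanged.

\begin{definition}
A \emph{homotopy pairing} is a chain map of $2$-fold bimodules $\alpha\colon B\otimes B\to\Omega\otimes\Omega$ of degree $-n$. Writing $\alpha(\sigma,\tau)'\otimes\alpha(\sigma,\tau)''$ for its value on $[\sigma]\otimes[\tau]$, linearity means that
\[
\alpha\big(u_1[\sigma]u_2\otimes w_1[\tau]w_2\big)=\pm\,u_1\,\alpha(\sigma,\tau)'\,w_2\otimes w_1\,\alpha(\sigma,\tau)''\,u_2.
\]
Locality refers to the submodules $\Omega_A\otimes\Omega_A$. A local $\alpha$ \emph{lifts} $\theta$ if $\epsilon\alpha=\theta(p\otimes p)$. Here the chain map $p\colon C\to C_*(K)$ fixes $C_*(K)$, sends a reversed edge to minus that edge, and kills the other new simplices.
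\end{definition}

These are the notions of \cite[\S6]{RT}. Indeed, expanding $[\partial,\alpha]=0$ on $[\sigma]\otimes[\tau]$ by \eqref{eq:B} gives their equation $d\alpha=0$, term by term. Their lifting condition prescribes a class in $H_0(\Omega_A\otimes\Omega_A)$ for $A=\ol\sigma\cup\ol\tau$, and $\epsilon$ identifies this group with $R$ when $A$ is connected.

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
For contractible $A$, each $\Omega_A(v,w)$ is a free resolution of $R$ by Proposition~\ref{prop:model}. So $\Omega\otimes\Omega$ is a carrier. Apply Proposition~\ref{prop:local} to the local cocycle $\theta(p\otimes p)$, and use \eqref{eq:injective} for homology manifolds.
\end{proof}

\section{Modeling the two operations}

We obtain both algebraic operations from one reconnection map, and then compare this map with its geometric counterpart.

\subsection{Reconnecting and closing}\label{sec:closing}
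Given a homotopy pairing $\alpha$, triple the mark on the first strand using $\Delta$, and apply $\alpha$ to the middle copy and the second strand. This composite of chain maps of $2$-fold bimodules is the \emph{algebraic reconnection}
\[
r_\alpha\colon B\otimes B\to B\otimes B,\qquad [\sigma]\otimes[\tau]\mapsto\pm[\sigma^{(1)}]\,\alpha(\sigma^{(2)},\tau)'\otimes\alpha(\sigma^{(2)},\tau)''\,[\sigma^{(3)}].
\]
It is local if $\alpha$ is, and $(\pi\otimes\pi)r_\alpha=\alpha$.

There are two ways to join the right ends of a $2$-fold bimodule to its left ends by necklaces $u,w$. Each is a tensor product with $\Omega\otimes\Omega$ over $(\Omega^e)^{\otimes2}$, so it takes chain maps to chain maps and homotopies to homotopies.
\begin{itemize}
\item The \emph{product closure} turns $B\otimes B$ into $\Lambda\otimes\Lambda$, with basis $[\sigma]u\otimes[\tau]w$. It joins two crossed strands into one loop.
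\item The \emph{coproduct closure} turns $B\otimes B$ into $\Lambda^{(2)}$, with basis $[\sigma]u[\tau]w$. It closes two crossed strands separately, and we list the loop containing $u$ first.
\end{itemize}
In both cases the closure of a module map $f$ sends the displayed basis element to $\pm f([\sigma]\otimes[\tau])\otimes u\otimes w$.

Suppose that $F$ is the coproduct closure of a local map. In $\Delta([\sigma]w)$ both marked beads are faces of $\sigma$, and no bead follows the first one before the second. Hence
\begin{equation}\label{eq:short}
\text{the first loop of }F\Delta([\sigma]w)\text{ and the second loop of }FT\Delta([\sigma]w)\text{ lie in }\ol\sigma.
\end{equation}

\subsection{The algebraic loop product}
Following \cite[Definition 7.1]{RT}, put
\[
\mu_\alpha([\sigma]u\otimes[\tau]w)=\pm(-1)^n\,[\sigma^{(2)}]\,u\,\alpha(\sigma^{(1)},\tau)'\,w\,\alpha(\sigma^{(1)},\tau)''.
\]

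\begin{proposition}\label{prop:product}
For every homotopy pairing $\alpha$, the map $\mu_\alpha$ is a chain map.
\end{proposition}

\begin{proof}
It is the product closure of the chain map $(-1)^n(\pi\otimes1)r_\alpha$.
\end{proof}

\begin{remark}\label{rem:graph}
For the same reason, $\mu_\alpha\simeq0$ if $\alpha$ is exact. This shows why Theorem~\ref{thm:lift} uses the relative class. Let $K$ consist of four arcs $A_1,\dots,A_4$ from one vertex to another, subdivided as finely as we like. Let $e_i$ and $f_i$ be the first and last edges of $A_i$. The local pairing $\theta=e_1^*\otimes e_2^*-f_1^*\otimes f_2^*$ vanishes in $H^2(K\times K)$, since $[e_i^*]=[f_i^*]$. Marking in turn each edge of $A_1A_3^{-1}$, or of $A_2A_4^{-1}$, and summing gives two $1$-cycles in $\Lambda$. For any lift $\alpha$ of $\theta$, their product is, up to sign, the difference of the loops $A_1A_3^{-1}A_2A_4^{-1}$ and $A_3^{-1}A_1A_4^{-1}A_2$. These are not freely homotopic, so $[\alpha]\ne0$.
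\end{remark}

\subsection{The algebraic loop coproduct}
The coproduct closure of $r_\alpha$ is the chain map
\[
\kappa_\alpha\colon\Lambda^{(2)}\to\Lambda\otimes\Lambda,\qquad
[\sigma]u[\tau]w\mapsto\pm[\sigma^{(3)}]\,u\,\alpha(\sigma^{(2)},\tau)''\otimes[\sigma^{(1)}]\,\alpha(\sigma^{(2)},\tau)'\,w.
\]
The \emph{scanning map} $\scan\colon\Omega\to B$ is the derivation of degree $1$ with $\scan\{\tau\}=[\tau]$; it marks each bead in turn. Define $\scan\colon\Lambda\to\Lambda^{(2)}$ by $\scan([\sigma]w)=(-1)^{\dim\sigma}[\sigma]\,\scan(w)$. The algebraic loop coproduct is
\[
\lambda_\alpha=(-1)^n\kappa_\alpha\scan.
\]
This is \cite[Definition 7.5]{RT}. The factor $(-1)^{\dim\sigma}$ displayed there is the Koszul sign for passing $\scan$ across $[\sigma]$, and is to be counted once.

\begin{proposition}\label{prop:coproduct}
On $\Lambda$ we have
\begin{equation}\label{eq:scan}
[\partial,\scan]=(T-1)\Delta.
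\end{equation}
If $\alpha$ is local, then $[\partial,\lambda_\alpha]$ takes values in $\Lambda^\loc\otimes\Lambda+\Lambda\otimes\Lambda^\loc$, and $\lambda_\alpha$ induces a chain map $\ol\Lambda\to\ol\Lambda\otimes\ol\Lambda$.
\end{proposition}

\begin{proof}
For $w\in\Omega(v,v')$ we have $[\partial,\scan](w)=w[v']-[v]w$. Indeed, both sides are derivations, and on a generator $\scan$ applied to \eqref{eq:cobar} cancels the terms of \eqref{eq:B} with $0<i<k$.

Now expand $[\partial,\scan]([\sigma]w)$ with $k=\dim\sigma$. The terms in which $\partial$ acts on $[\sigma]$ and $\scan$ marks a bead of $w$ cancel in pairs. Those in which both act on $w$ give $[\sigma]w[s\sigma]-[\sigma][t\sigma]w$. Those in which $\scan$ marks the bead that $\partial$ has just split off from $[\sigma]$ give
\[
\sum_{i>0}T\big([\sigma_{\le i}][\sigma_{\ge i}]w\big)-\sum_{i<k}[\sigma_{\le i}][\sigma_{\ge i}]w.
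\]
The two previous terms are the missing summands $i=0$ and $i=k$, which proves \eqref{eq:scan}.

It follows that $[\partial,\lambda_\alpha]=\kappa_\alpha(T-1)\Delta$, and \eqref{eq:short} gives the claim about its values. Finally, $\lambda_\alpha$ preserves supports, so it maps $\Lambda^\loc$ into $\Lambda^\loc\otimes\Lambda^\loc$.
\end{proof}

\subsection{Comparison}
From now on, $K$ is any triangulation of a closed oriented smooth $n$-manifold $M$, and $\alpha$ is a local lift of an intersection pairing $\theta$. Fix a Thom cocycle $\xi\in S^n(M\times M,M\times M-D)$, and use the same letter for its pullbacks.

\subsubsection{The geometric operations}
Let $\|\cdot\|$ be the $\ell^1$-norm in barycentric coordinates, and put
\[
U=\{(x,y)\mid x\wedge y\ne0\}=\{(x,y)\mid\|x-y\|<2\}\subset M\times M.
\]
For $(x,y)\in U$, let $\omega_{xy}$ be the broken line from $x$ to $y$ through $(x\wedge y)/\|x\wedge y\|$, as in \cite{Mil}, spending time $\|x-y\|$ on each segment. It is trivial if $x=y$, and it lies in every subcomplex containing $x$ and $y$.

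In a space over $M\times M$, call a singular simplex \emph{small} if it lies over $U$ or over $M\times M-D$. There is a chain retraction $\rho$ onto the small chains that does not enlarge the image of any simplex \cite[proof of Proposition 2.21]{Hat}; it passes to normalized chains by the natural splitting. Since $\xi$ vanishes away from $D$, the chain $\xi\cap\rho z$ always lies over $U$.

Let $E$ be the space of loops with two marks, that is, of pairs of paths $\beta\colon x\to y$ and $\gamma\colon y\to x$. It maps to $M\times M$ by $(x,y)$, and so does $LM\times LM$ by the two base points. Over $U$ we have, on $LM\times LM$ and on $E$ respectively, the maps
\[
\mathrm{join}(\beta,\gamma)=\beta\,\omega_{xy}\,\gamma\,\omega_{yx},\qquad
\mathrm{cut}(\beta,\gamma)=(\beta\,\omega_{yx},\ \omega_{xy}\,\gamma).
\]
Define $T\colon E\to E$, $c\colon E\to LM$ and $i\colon LM\to E$ by $T(\beta,\gamma)=(\gamma,\beta)$, $c(\beta,\gamma)=\beta\gamma$ and $i(\gamma)=(\text{trivial},\gamma)$. Sliding the second mark along $\beta$ is a homotopy from $ic$ to the identity. Let $H$ be its prism operator. Then $m=HTi$ moves the second mark once around a loop, and
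\begin{equation}\label{eq:slide}
[\partial,H]=1-ic,\qquad[\partial,m]=(T-1)i.
\end{equation}
The geometric operations are
\[
\mu_\CS(y\otimes z)=(-1)^n\,\mathrm{join}\big(\xi\cap\rho(y\times z)\big),\qquad
\lambda_\GH=(-1)^n\kappa m,\qquad \kappa(z)=\AW\,\mathrm{cut}(\xi\cap\rho z).
\]

These are the definitions of \cite[\S1]{HW}, written as in \cite[\S7.3]{RT} with Moore loops and with signs that make them chain maps. Those papers use other connecting paths $\omega'$, which makes no difference up to homotopy. Near $D$, corresponding points of $\omega_{xy}$ and $\omega'_{xy}$ form a pair in $U$. Joining them by $\omega$ deforms one system into the other, relative to the endpoints and to $D$.

The map $\lambda_\GH$ preserves supports and takes $S_*(M)$ to $S_*(M)^{\otimes2}$. So the coproduct of $S_*(LM,M)$ descends along the equivalence $S_*(LM,M)\to\ol S$, and we make the comparison in $\ol S$.

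\subsubsection{Comparison of reconnections}
We first dispose of $\rho$. Consider the singular simplices of $P^1$ on which the mark covers a set of diameter less than $1$. They span a sub-bimodule, which is a carrier by the theorem on small simplices \cite[Proposition 2.21]{Hat}. By Proposition~\ref{prop:local}, $b$ is locally homotopic to a local chain map with values in it. Replacing $b$ by this map changes $q$ by a support-preserving homotopy, which also descends to $\ol\Lambda\to\ol S$. We may therefore make this replacement.

If two such marks meet at some point of a singular simplex, they stay at distance less than $2$ on all of it. So all chains $b[\sigma]\times b[\tau]\times a(u)\times a(w)$ are small, and $\rho$ fixes their images in $LM\times LM$ and in $E$.

For two marked paths with marks $(x,y)\in U$, put
\[
r\big((\beta_0,\beta_1),(\gamma_0,\gamma_1)\big)=\big((\beta_0,\ \omega_{xy}\gamma_1),\ (\gamma_0\,\omega_{yx},\ \beta_1)\big).
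\]
The \emph{geometric reconnection} is
\[
r_\xi=r\big(\xi\cap(b\times b)\big)\colon B\otimes B\to S_*(P^1\times P^1).
\]
Let $\pi\colon P^1\to P^0$ forget the mark.

\begin{proposition}\label{prop:reconnect}
The map $r_\xi$ is a local chain map of $2$-fold bimodules, and there are local homotopies
\[
r_\xi\simeq(b\times b)\,r_\alpha,\qquad(\pi\times1)\,r_\xi\simeq(a\times b)(\pi\otimes1)\,r_\alpha.
\]
\end{proposition}

\begin{proof}
Attaching paths at the four ends does not move the marks. It therefore commutes with $r$ and, by \eqref{eq:cap}, with $\xi\cap-$. So $r_\xi$ is a chain map of modules. It preserves supports because $\omega$ does. It vanishes on pairs with disjoint supports because $\xi$ vanishes away from $D$.

By Proposition~\ref{prop:local}, it remains to compare augmentations. Both right-hand sides have augmentation $\epsilon\alpha=\theta(p\otimes p)$. By \eqref{eq:cap}, both left-hand sides have augmentation $\xi(e\times e)$, where $e$ is $b$ followed by evaluation at the mark.

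Regard simplicial chains as singular chains, and let $\Omega$ act on the carrier $S_*(M)$ through $\epsilon$. Then $e$ and $p$ are local chain maps $B\to S_*(M)$ with the same augmentation, so $e-p=[\partial,\ell]$ for a local $\ell$. Hence
\[
\xi(e\times e)-\xi(p\times p)=(-1)^n\big[\partial,\ \xi(\ell\times e+p\times\ell)\big],
\]
and $\xi(\ell\times e+p\times\ell)$ is a local cochain. Finally, $\sigma\otimes\tau\mapsto\xi(\sigma\times\tau)$ is an intersection pairing on $K$. By \S\ref{sec:pairings}, it differs from $\theta$ by the coboundary of a local cochain.
\end{proof}

We close maps with values in $S_*(P^i\times P^j)$ as in \eqref{eq:q}: form $\pm f([\sigma]\otimes[\tau])\times a(u)\times a(w)$, concatenate, and base each loop at its mark. For the coproduct closure we then apply $\AW$. This is the closure of \S\ref{sec:closing} followed by a fixed support-preserving chain map. So it still commutes with $[\partial,-]$, and \eqref{eq:short} still holds.

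\subsubsection{Comparison of products}

\begin{theorem}\label{thm:product}
We have $\mu_\CS(q\otimes q)\simeq q\mu_\alpha$ as maps $\Lambda\otimes\Lambda\to S_*(LM)$.
\end{theorem}

\begin{proof}
Take the product closure of the second homotopy in Proposition~\ref{prop:reconnect}. The right-hand side becomes $(-1)^nq\mu_\alpha$, since $a$ is a functor and $b$ is a bimodule map.

On the left, \eqref{eq:cap} lets us take the cap product after multiplying by $a(u)\times a(w)$. Reconnecting two marked paths and then closing them by paths $\pu,\pw$ produces the loop
\[
(\beta_1\pu\beta_0)\,\omega_{xy}\,(\gamma_1\pw\gamma_0)\,\omega_{yx}=\mathrm{join}(\beta_1\pu\beta_0,\ \gamma_1\pw\gamma_0).
\]
The cap product is natural and $\rho$ acts as the identity, so the left-hand side becomes $(-1)^n\mu_\CS(q\otimes q)$.
\end{proof}

\subsubsection{Comparison of coproducts}

\begin{theorem}\label{thm:coproduct}
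We have $\lambda_\GH\,q\simeq(q\otimes q)\lambda_\alpha$ as maps $\ol\Lambda\to\ol S\otimes\ol S$.
\end{theorem}

\begin{proof}
Define a chain map $q_2\colon\Lambda^{(2)}\to S_*(E)$ by sending $[\sigma]u[\tau]w$ to the image of $b[\sigma]\times a(u)\times b[\tau]\times a(w)$ under
\[
\big((\beta_0,\beta_1),\pu,(\gamma_0,\gamma_1),\pw\big)\mapsto(\beta_1\pu\gamma_0,\ \gamma_1\pw\beta_0).
\]
It commutes with $T$. We show that
\[
(q\otimes q)\,\kappa_\alpha\,\scan\ \simeq\ \kappa\,q_2\,\scan\ \simeq\ \kappa\,m\,q\qquad\text{as maps }\Lambda\to\ol S\otimes\ol S.
\]
Both homotopies will preserve supports. They therefore vanish on $\Lambda^\loc$ and descend to $\ol\Lambda$, which proves the theorem.

\emph{Cutting.} Take the coproduct closure of the first homotopy in Proposition~\ref{prop:reconnect}. Reconnecting and then closing now produces the pair
\[
(\beta_1\pu\gamma_0\,\omega_{yx},\ \omega_{xy}\,\gamma_1\pw\beta_0)=\mathrm{cut}(\beta_1\pu\gamma_0,\ \gamma_1\pw\beta_0).
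\]
As in the previous proof, we obtain $\kappa q_2-(q\otimes q)\kappa_\alpha=[\partial,h]$, where $h$ is the coproduct closure of a local map. By \eqref{eq:scan} and \eqref{eq:short}, $h[\partial,\scan]=h(T-1)\Delta$ vanishes in $\ol S\otimes\ol S$. So $[\partial,h]\scan=[\partial,h\scan]$ there, and $h\scan$ is the first homotopy.

\emph{Scanning.} There are two local chain maps $B\to S_*(P^2)$ that double the mark. One applies $\Delta$, then $b\times b$, and concatenates the two marked paths. The other applies $b$ and inserts a trivial path at the mark. Both have augmentation $\epsilon\pi$, so they are locally homotopic by Proposition~\ref{prop:local}. Close this homotopy as in \eqref{eq:q}, using $((\beta_0,\beta_1,\beta_2),\pw)\mapsto(\beta_1,\beta_2\pw\beta_0)$. We get a map $g\colon\Lambda\to S_*(E)$ with
\[
[\partial,g]=q_2\Delta-iq.
\]
The first path of $g([\sigma]w)$ lies in $\ol\sigma$, and hence so does the first loop cut from it. Similarly, the first loop cut from $i(\gamma)$ is trivial. Thus $\kappa g$, $\kappa Tg$ and $\kappa i$ all vanish in $\ol S\otimes\ol S$.

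By \eqref{eq:scan} and \eqref{eq:slide},
\[
\phi=q_2\scan-mq-(T-1)g\colon\ \Lambda\to S_*(E)
\]
is a chain map. By \eqref{eq:slide} again, $\phi=ic\phi+[\partial,H\phi]$. Applying $\kappa$, we find in $\ol S\otimes\ol S$ that
\[
\kappa q_2\scan-\kappa mq=\kappa\phi=(-1)^n[\partial,\kappa H\phi].\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. By Propositions~\ref{prop:model} and~\ref{prop:constant}, $\mu_\alpha$ and $\lambda_\alpha$ induce the Chas--Sullivan product on $H_*(LM)$ and the Goresky--Hingston coproduct on $H_*(LM,M)$.

\begin{remark}
In \cite{RT}, the constant loops are enlarged further, by all chains supported on subcomplexes of diameter at most $1$ or $3$. Every simplex is such a subcomplex, and all our maps and homotopies preserve supports. Proposition~\ref{prop:coproduct} and Theorem~\ref{thm:coproduct} therefore descend to the quotients used there.
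\end{remark}

\end{document}
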